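\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\title{A short proof that finite skew left braces without proper
subbraces have prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-zero finite skew left brace without proper subbraces is known to be
trivial of prime order. We prove this by counting the fixed points of the map
$x\mapsto\lambda_x^{-1}(x)$ among the solutions of $px=0$. The proof starts from
the definitions, uses no Sylow theory and no structure theory of braces, and
gives Cauchy's theorem for skew left braces at the same time.
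\end{abstract}

\section{Introduction and statements of results}

Skew left braces were introduced in~\cite{GV} as a tool for the study of
set-theoretic solutions of the Yang--Baxter equation. A \emph{skew left brace},
or simply a \emph{brace} in this note, consists of two groups $(B,+)$ and
$(B,\cdot)$ on one set, neither of them assumed abelian, such that
\begin{equation}\label{eq:brace}
a\cdot(b+c)=a\cdot b-a+a\cdot c\qquad\text{for all }a,b,c\in B.
\end{equation}
It is \emph{trivial} if the two operations agree. A \emph{subbrace} is a subset
which is a subgroup for both operations, and $B$ is \emph{without proper
subbraces} if $B\neq0$ and its only subbraces are $0$ and~$B$.

In a group, every element generates a cyclic subgroup. In a brace, an element
generates two, and they are usually different. So it is not evident that a brace
of composite order has any proper subbrace. That it does is the first main result
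of Ballester-Bolinches, Esteban-Romero, Jim\'enez-Seral and P\'erez-Calabuig
in~\cite{BEJP}, and it is the result we reprove here.

\begin{athm}[{\cite[Theorem~A]{BEJP}}]\label{thm:A}
Every finite brace without proper subbraces is trivial and has prime order.
\end{athm}

The proof in~\cite{BEJP} depends on the classification of finite simple groups,
through a bound for outer automorphism groups and through the solubility of
groups with a fixed-point-free automorphism. Two approaches which avoid the
classification have appeared since. Truman~\cite{Truman} constructs Sylow
subbraces by applying Sylow's theorems to $(B,+)$, to $(B,\cdot)$ and to a
subgroup of the holomorph (see~\cite{BPP} for a version with trifactorised
groups). He then descends to order $p$ using the left nilpotency of braces of
prime power order. Damele~\cite{Damele}, in the work closest to this note, lets
$(B,\cdot)$ act on the subsets of $B$ in the manner of Wielandt, and transfers to
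subbraces the congruence of Frobenius for the number of subgroups of
order~$p^r$. Both authors treat all prime powers, but Theorem~\ref{thm:A} needs
only the following case of their results.

\begin{athm}[{cf.\ \cite[Corollary~2.3]{Truman}}]\label{thm:B}
If a prime $p$ divides the order of a finite brace $B$, then $B$ has a trivial
subbrace of order~$p$.
\end{athm}

We prove Theorem~\ref{thm:B} directly, working with elements rather than
subgroups. There is an explicit map $T\colon B\to B$ whose fixed points generate
trivial subbraces, and $T^p$ is the identity on the solutions of $px=0$. The
number of these solutions is a multiple of $p$, so $0$ cannot be the only one
fixed by~$T$. The only counting tool is the decomposition of a permutation into
cycles.

The ingredients are known separately. The count of the solutions of $px=0$ is
McKay's proof of Cauchy's theorem~\cite{McKay}. The map $T$ is the diagonal map
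of Etingof, Schedler and Soloviev~\cite{ESS}. For involutive solutions, the
formula for its powers in Lemma~\ref{lem:powers} belongs to the cabling method of
Lebed, Ram\'irez and Vendramin~\cite{LRV}; see~\cite{CVA} for cabling in the
non-involutive case. That a fixed point generates a trivial subbrace is
\cite[Lemma~2.1]{DP}, where it is attributed to~\cite{CDDFT}. Our contribution is
the observation that these facts together prove both theorems. All of them are
proved below, so no cited result is needed.

\section{Preliminaries}

Let $B$ be a brace. For $x\in B$ and an integer $k\geq0$, we write $kx$ and $x^k$
for the $k$th powers of $x$ in $(B,+)$ and $(B,\cdot)$, respectively. Taking
$b=c=0$ in~\eqref{eq:brace} gives $a\cdot0=a$, so $0$ is the identity of both
groups.

As usual, put $\lambda_a(b)=-a+a\cdot b$. The map $\lambda_a$ is a composite of
two translations, hence bijective, and it is additive by~\eqref{eq:brace}. Thus
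$\lambda_a\in\Aut(B,+)$. We have $\lambda_0=\id$ and the standard identities
\begin{equation}\label{eq:lambda}
a\cdot b=a+\lambda_a(b),\qquad\lambda_{a\cdot b}=\lambda_a\lambda_b.
\end{equation}
The first is the definition of $\lambda_a$, and the second follows from
\[
a\cdot b+\lambda_{a\cdot b}(c)=a\cdot(b\cdot c)
=a+\lambda_a\bigl(b+\lambda_b(c)\bigr)=a\cdot b+\lambda_a\lambda_b(c).
\]

Let $p$ be a prime and let $\sigma$ be a map from a finite set $Y$ to itself with
$\sigma^p=\id$. Then $\sigma$ is a permutation whose cycles have length $1$
or~$p$, and so
\begin{equation}\label{eq:count}
|\{y\in Y:\sigma(y)=y\}|\equiv|Y|\pmod p.
\end{equation}

\section{Braces without proper subbraces}

For a brace $B$, define $T\colon B\to B$ by $T(x)=\lambda_x^{-1}(x)$.

\begin{lemma}\label{lem:powers}
$T^k(x)=\lambda_{kx}^{-1}(x)$ for all $x\in B$ and $k\geq0$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. If $y=\lambda_{kx}^{-1}(x)$, then~\eqref{eq:lambda}
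gives $(kx)\cdot y=kx+x=(k+1)x$, and therefore
\[
T(y)=\lambda_y^{-1}\lambda_{kx}^{-1}(x)=\lambda_{(kx)\cdot y}^{-1}(x)
=\lambda_{(k+1)x}^{-1}(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X=\{x\in B:px=0\}$. There are $|B|^{p-1}$ tuples $(x_1,\dots,x_p)\in B^p$
with $x_1+\dots+x_p=0$. The cyclic shift permutes them, because $u+v=0$ implies
$v+u=0$, and it fixes exactly the tuples $(x,\dots,x)$ with $x\in X$. Hence $p$
divides $|X|$, by~\eqref{eq:count}.

Since automorphisms of $(B,+)$ preserve $X$, we have $T(X)\subseteq X$. By
Lemma~\ref{lem:powers}, $T^p(x)=\lambda_0^{-1}(x)=x$ for all $x\in X$. So,
by~\eqref{eq:count} again, the number of fixed points of $T$ in $X$ is a multiple
of~$p$. One of them is $0$, hence there is another: an element $x$ of additive
order $p$ with $\lambda_x(x)=x$.

Now $x\cdot(kx)=x+\lambda_x(kx)=(k+1)x$, so $x^k=kx$ for all $k\geq0$ by
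induction. Thus $(ix)\cdot(jx)=x^{i+j}=ix+jx$ for all $i,j\geq0$. The two
operations therefore agree on the additive subgroup generated by $x$, which is a
trivial subbrace of order~$p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $B$ be a finite brace without proper subbraces, and let $p$ be a prime
dividing~$|B|$. The trivial subbrace of order $p$ given by Theorem~\ref{thm:B} is
not zero, so it is~$B$.
\end{proof}

\begin{remark}
The relation with~\cite{Damele} is as follows. That paper sorts the additive
subgroups $M$ of order $p^r$ into classes, each formed by the translates
$b\cdot M$ which contain~$0$. It finds the size of each class by means of a
stabiliser, and identifies the classes of size one with the subbraces. If
$M=\langle x\rangle_+$ has order $p$, the translates containing $0$ are
\[
(kx)^{-1}\cdot M=(kx)^{-1}\cdot(kx+M)=\lambda_{kx}^{-1}(M)
=\langle T^k(x)\rangle_+ .
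\]
So each class is traced out by a cycle of $T$. This is why the action on subsets
and the stabilisers can be dispensed with here. Moreover, a fixed point of $T$
gives the triviality of the subbrace together with its existence.
\end{remark}

\section{A worked example}

We follow the proof in a brace with non-abelian additive group, in which most
additive subgroups of order $p$ are not subbraces.

\begin{example}
On $B=\mathbb{Z}/7\mathbb{Z}\times\mathbb{Z}/3\mathbb{Z}$, consider the group
operations
\[
(a,i)+(b,j)=(a+2^ib,\,i+j),\qquad(a,i)\cdot(b,j)=(a+b,\,i+j).
\]
Each map $\lambda_{(a,i)}\colon(b,j)\mapsto(2^{-i}b,j)$ is an automorphism of
$(B,+)$, so $B$ is a brace, and $T(a,i)=(2^ia,i)$.

Take $p=3$. Then $X$ consists of $(0,0)$ and the fourteen pairs $(a,i)$ with
$i\neq0$. On these fifteen elements, $T$ has four cycles of length $3$ and the
three fixed points $(0,0)$, $(0,1)$ and $(0,2)$. The fixed points form the only
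subbrace among the seven additive subgroups of order~$3$.
\end{example}

\end{document}
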